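\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ext}{\mathfrak{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Cc}{\mathscr{C}^\infty_c}
\newcommand{\CD}{\mathscr{C}^\infty_D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\qh}{qh}

\begin{document}

\title{Extending Sobolev Functions with Partially Vanishing Traces:
a Universal Operator and Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subseteq\R^n$ be open, let $D\subseteq\overline\Omega$ be closed, and let
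$W^{k,p}_D(\Omega)$ be the space of Sobolev functions vanishing on $D$. We construct a
single linear extension operator which maps $W^{k,p}_D(\Omega)$ boundedly into
$W^{k,p}_D(\R^n)$ for all $k\in\mathbb N$ and all $p\in[1,\infty]$. Our geometric
hypothesis is weaker than those of Brewster, Mitrea, Mitrea and Mitrea and of Bechtel,
Brown, Haller and Tolksdorf; in particular, the quasihyperbolic distance condition of the
latter authors can be dropped. For a Jordan domain with finitely many Dirichlet arcs, the
hypothesis is also necessary. Finally, for an arbitrary domain, an arbitrary closed set
$D$ and $1<p<\infty$, we prove that a bounded linear extension operator exists as soon as
each individual function has an extension.
\end{abstract}

\section{Introduction}\label{S1}

Extension operators reduce many questions about Sobolev functions on an open set to
questions on the whole space. They were constructed for Lipschitz domains by
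A.P.~Calder\'on and by E.M.~Stein (see \cite{St}), and for $(\varepsilon,\delta)$-domains
by P.W.~Jones \cite{Jo}. Stein's operator is \emph{universal}: it does not depend on the
order of smoothness. L.G.~Rogers \cite{Ro} obtained a universal operator in Jones'
setting.

In mixed boundary problems one needs to extend only functions which vanish on a given set,
and the extension should vanish there too. Throughout, $n\ge2$, $\Omega\subseteq\R^n$ is
open and nonempty, and $D\subseteq\overline\Omega$ is closed. As in \cite{BMMM}, set
\[
\CD(\Omega):=\{\phi|_\Omega:\ \phi\in\Cc(\R^n\setminus D)\},
\]
and let $W^{k,p}_D(\Omega)$ be the closure of this space in $W^{k,p}(\Omega)$. We write
\[
\Gamma:=\partial\Omega\setminus D,\qquad N:=\overline\Gamma,\qquad d(x):=\dist(x,N),
\]
and denote by $\qh(x,y):=\inf_\gamma\int_\gamma ds/d$ the quasihyperbolic distance in
$\R^n\setminus N$.

K.~Brewster, D.~Mitrea, I.~Mitrea and M.~Mitrea \cite[Theorem~1.3]{BMMM} proved that if
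$\Omega$ is locally an $(\varepsilon,\delta)$-domain near $\Gamma$, then for each $k$
there is a bounded linear extension operator $W^{k,p}_D(\Omega)\to W^{k,p}_D(\R^n)$,
$1\le p\le\infty$. The best subsequent result known to us is due to S.~Bechtel,
R.M.~Brown, R.~Haller and P.~Tolksdorf \cite{BBHT}. For $D\subseteq\partial\Omega$ they
assume that there are $\varepsilon\in(0,1]$ and $\delta_0,K>0$ with the following
properties.
\begin{itemize}
\item[(C)] Any $x,y\in\Omega$ with $0<|x-y|<\delta_0$ are joined by a curve
$\gamma\subseteq\R^n\setminus N$ of length at most $|x-y|/\varepsilon$ such that
$d(z)\ge\varepsilon|z-x||z-y|/|x-y|$ for all $z\in\gamma$.
\item[(DC)] Every component of $\Omega$ whose boundary meets $\Gamma$ has diameter at
least $\delta_0$.
\item[(QHD)] The curves in (C) can be chosen so that $\qh(z,\Omega)\le K$ for all
$z\in\gamma$.
\end{itemize}
These conditions follow from the hypothesis of \cite{BMMM}; see \cite[\S3]{BBHT}. Under
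them, \cite{BBHT} provides for each $k$ an operator which works for the orders up to $k$
and for $1\le p<\infty$. Some further geometries are treated there for first order
spaces.

Our first result removes (QHD) and the dependence on $k$. It holds for a larger class of
pairs $(\Omega,D)$, which we call \emph{anchored} (Definition~\ref{anchored}). Roughly
speaking, these satisfy a corkscrew and a Harnack chain condition along $N$, both of which
are waived at the places and scales where the Dirichlet condition can be felt.

\begin{theorem}[A universal extension operator]\label{T1}
Assume that $(\Omega,D)$ is anchored; this is the case whenever {\rm(C)} and {\rm(DC)}
hold. Then there is one linear operator $\Ext$ such that, for all $k\in\mathbb N$ and all
$p\in[1,\infty]$,
\begin{equation}\label{ext}
\Ext:W^{k,p}_D(\Omega)\longrightarrow W^{k,p}_D(\R^n)\ \text{ boundedly, and }\
(\Ext u)|_\Omega=u.
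\end{equation}
Its norm is controlled by $n,k,p$ and the constants in Definition~\ref{anchored}.
\end{theorem}

For $D=\emptyset$, it is known that in the plane the $(\varepsilon,\delta)$ condition is
also necessary for finitely connected domains \cite{GLV,Jo}. Our second result is a mixed
counterpart for Jordan domains. It shows that the hypothesis of Theorem~\ref{T1} cannot be
weakened in that class.

\begin{theorem}[Characterization in the plane]\label{T2}
Let $\Omega\subseteq\R^2$ be a bounded Jordan domain, and let $D\ne\partial\Omega$ be a
union of finitely many disjoint nondegenerate closed arcs of $\partial\Omega$. The
following are equivalent:
\begin{itemize}
\item[(i)] $(\Omega,D)$ is anchored;
\item[(ii)] one linear operator satisfies \eqref{ext} for all $k\in\mathbb N$ and
$p\in[1,\infty]$;
\item[(iii)] every $u\in W^{1,2}_D(\Omega)$ has an extension in $W^{1,2}_D(\R^2)$.
\end{itemize}
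\end{theorem}

For general $\Omega$ and $D$, the weakest possible hypothesis for \eqref{ext} is that each
single function can be extended. Our third result says that this suffices.

\begin{theorem}[Linear extension from arbitrary domains]\label{T3}
Let $\Omega\subseteq\R^n$ be a connected open set, $D\subseteq\overline\Omega$ a closed
set, $k\in\mathbb N$ and $1<p<\infty$. A linear operator satisfying \eqref{ext} for this
pair $(k,p)$ exists if and only if every $u\in W^{k,p}_D(\Omega)$ has an extension in
$W^{k,p}_D(\R^n)$.

Connectedness may be replaced by {\rm(DC)}, and may be dropped altogether if
$n/p\notin\{1,\dots,k\}$.
\end{theorem}

For the space $W^{k,p}(\Omega)$, the corresponding theorem is due to P.~Haj\l asz,
P.~Koskela and H.~Tuominen \cite{HKT}. They show that extendability forces
$|\Omega\cap B(x,r)|\ge cr^n$, and then use the linear theory on such sets (see
\cite{Sh}). When $D\neq\emptyset$ this density bound can fail, and our main task is to
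replace it. Theorem~\ref{T3} is immediate for $p=2$. For $p>n$ it can also be deduced from
the theorem of C.~Fefferman, A.~Israel and G.K.~Luli \cite{FIL} on linear extension from
arbitrary sets, and its analogue for $p=\infty$ follows from Whitney's theorem. What is
new is the range $1<p\le n$, $p\ne2$. There, linear extension from arbitrary sets appears
to be known only in special cases, such as $k=n=2$ \cite{YYZ}. We do not know whether
Theorem~\ref{T3} holds for $p=1$, or for $n/p\in\{1,\dots,k\}$ when (DC) fails.

The paper is organized as follows. In \S\ref{S2} we define anchored pairs and compare them
with the earlier classes. Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are proved in
\S\ref{S3}, \S\ref{S4} and \S\ref{S5}, respectively.

\section{Background and the class of anchored pairs}\label{S2}

We write $\Pol_j$ for the polynomials of degree at most $j$, $\nabla^i$ for the array of
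derivatives of order $i$, and $\widetilde u$ for extension by zero outside $\Omega$. We
put $d_\Omega:=\dist(\cdot,\partial\Omega)$. If $\Gamma=\emptyset$, extension by zero
satisfies \eqref{ext} for all $k$ and $p$. We regard such pairs as anchored, and assume
$\Gamma\ne\emptyset$ from now on.

The complement of a closed set $S\ne\emptyset$ has a Whitney decomposition $\W(S)$ into
closed cubes $Q$, with centers $x_Q$ and sides $\ell(Q)$, such that
$\diam Q\le\dist(Q,S)\le4\diam Q$. Touching cubes have comparable sizes. The cubes
$Q^+:=\frac98Q$ avoid $S$ and have bounded overlap, and $Q^+$ meets $Q_0\in\W(S)$ only if
$Q$ touches $Q_0$. There is a smooth partition of unity $\{\varphi_Q\}$ on
$\R^n\setminus S$ with $\supp\varphi_Q\subseteq Q^+$ and
$|\nabla^i\varphi_Q|\le C_i\ell(Q)^{-i}$. See \cite[Chapter~VI]{St}.

Let $\mathcal H^{n-1}_\infty$ denote Hausdorff content. We use the following standard
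consequence of the Poincar\'e and boxing inequalities (see \cite{Ma}). If $B$ is a ball of
radius $t$, and $f\in W^{1,1}(B)$ vanishes near a set $E\subseteq B$ with
$\mathcal H^{n-1}_\infty(E)\ge t^{n-1}/M$, where $M\geq1$, then
\begin{equation}\label{Fr}
\int_B|f|\le C_nMt\int_B|\nabla f|.
\end{equation}
In the plane, a connected set has content at least its diameter.

For $z\notin N$ put $B_z:=B(z,d(z)/2)$. For $z\in\Omega$, let $d_*(z)$ be the infimum of
the diameters of paths which start at $z$, end on $\Gamma$, and otherwise stay in
$\Omega$. Then $d_\Omega\le d\le d_*$ in $\Omega$.

\begin{definition}\label{ground}
Fix $M\ge1$. A ball $B$ of radius $t$ is {\tt fat} if
$\mathcal H^{n-1}_\infty\big(B\cap(D\cup\Omega^c)\big)\ge t^{n-1}/M$. A point $z\notin N$
is a {\tt ground point} if one of the following holds:
\begin{itemize}
\item[(G1)] $B_z$ is fat;
\item[(G2)] $z\in\Omega$, $d_*(z)\le Md_\Omega(z)$, and $B(z,d_*(z)/4)$ is fat.
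\end{itemize}
Adjoin an ideal point $*$ to $\R^n\setminus N$, and define a pseudometric $\varrho$, with
values in $[0,\infty]$, by
\begin{gather*}
\varrho(x,*):=\inf\{\qh(x,z):\ z\text{ is a ground point}\},\\
\varrho(x,y):=\min\{\qh(x,y),\ \varrho(x,*)+\varrho(y,*)\}.
\end{gather*}
\end{definition}

Thus all ground points are identified with $*$. Condition (G2) is a one-sided version of
(G1): it disregards parts of $\Gamma$ which lie behind a Dirichlet wall.

\begin{definition}\label{anchored}
The pair $(\Omega,D)$ is {\tt anchored} if there are $M\ge1$, $\delta\in(0,\infty)$, and
points $a(\xi,r)\in\Omega\cup\{*\}$, for $\xi\in N$ and $0<r\le\delta$, with the following
properties.
\begin{itemize}
\item[(A1)] If $a=a(\xi,r)\in\Omega$, then $|a-\xi|<r$ and $d(a)\ge r/M$. If
$a(\xi,r)=*$, then $\dist(\xi,D)\le Mr$.
\item[(A2)] $\varrho\big(a(\xi,r),a(\xi',r')\big)\le M$ whenever $|\xi-\xi'|\le r$ and
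$r/2\le r'\le r$.
\item[(A3)] $\varrho\big(x,a(\xi,r)\big)\le M$ whenever $x\in\partial\Omega$ and
$r=|x-\xi|=d(x)$.
\end{itemize}
\end{definition}

These conditions persist when $M$ is increased. We may therefore assume that $x_Q$ is a
ground point whenever $Q\in\W(N)$ is disjoint from $\Omega$. By (A1), for $\xi\in\Gamma$
and small $r$ the ball $B(\xi,2r)$ contains a ball of radius $r/M$ which misses $\Gamma$.
Hence $\Gamma$ has no density points, and
\begin{equation}\label{null}
|\Gamma|=0.
\end{equation}

\begin{lemma}\label{spheres}
Assume {\rm(DC)}. If $t<\delta_0/2$ and $B(x,t)$ meets $N$, then $\Omega$ meets
$\partial B(x,t)$.
\end{lemma}

\begin{proof}
Take $\zeta\in\Gamma\cap B(x,t)$ and $y\in\Omega\cap B(x,t)$ with
$|y-\zeta|<\dist(\zeta,D)$. The segment from $y$ to $\zeta$ first meets $\partial\Omega$
at a point of $\Gamma$. So the component of $y$ has diameter greater than $2t$, and it
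crosses the sphere.
\end{proof}

\begin{proposition}\label{cigar}
Conditions {\rm(C)} and {\rm(DC)} imply that $(\Omega,D)$ is anchored.
\end{proposition}

\begin{proof}
Put $\kappa:=\varepsilon/64$, $K:=2/\kappa$ and $\delta:=\delta_0/(4K)$. Let $a(\xi,r)$ be
any point of $\Omega\cap B(\xi,r)$ at which $d\ge\kappa r$, and let $a(\xi,r):=*$ if there
is no such point. We claim that
\begin{equation}\label{deep}
\varrho\big(w,a(\xi,r)\big)\le C\quad\text{if }w\in\Omega,\ |w-\xi|\le Kr,\ d(w)\ge r/K.
\end{equation}
If $a(\xi,r)\in\Omega$, join it to $w$ by a curve as in (C). This curve has length at most
$Cr$, and $d\ge cr$ on it: near the endpoints because $d$ is Lipschitz, and elsewhere by
(C). This gives \eqref{deep}.

Let $a(\xi,r)=*$. By Lemma~\ref{spheres}, $\Omega$ has points at distances $r/8$ and $r/2$
from $\xi$. One of them, say $y$, satisfies $|y-w|\ge r/8$. On the curve from $y$ to $w$
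given by (C), let $z$ be the last point with $|z-y|=r/16$. Then $|z-w|\ge|y-w|/2$, so
$d(z)\ge2\kappa r$. Since also $|z-\xi|\le9r/16$, the ball $B_z$ lies in $B(\xi,r)$, and
$d\ge\kappa r$ on it. Therefore $B_z\cap\Omega=\emptyset$, and $z$ is a ground point. As
before, $d\ge cr$ on the part of the curve from $z$ to $w$, and \eqref{deep} follows.

The proof that $z\notin\Omega$ did not use the lower bound on $d(w)$. Run it with any
$w\in\Omega\cap B(\xi,r)$. The curve then meets $\partial\Omega\setminus N\subseteq D$
within distance $Cr$ of $\xi$, which gives (A1). For (A2), if one of the two anchors lies
in $\Omega$, use it as $w$ in \eqref{deep}. For (A3), use any $w\in\Omega\cap B_x$.
\end{proof}

\begin{remark}\rm
Both enlargements of the class in \cite{BBHT} are strict.

(a) Let $\Omega=\{0<x_1<1,\ 0<x_2<x_1^2\}$ and $\Gamma=(0,1)\times\{0\}$. Circular arcs in
the upper half-plane give (C). However, any curve as in (C) between points with abscissae
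$t$ and $2t$ must reach distance $ct$ from $N$. There its quasihyperbolic distance to
$\Omega$ is at least $c\log(1/t)$ for small $t$, so (QHD) fails.

(b) Let $\Omega=\{0<x_1<1,\ |x_2|<x_1^2\}$ and $D=[0,1]\times\{0\}$. Here
$N=\partial\Omega$ has an outward cusp, so (C) fails. Put $a(\xi,r)=*$ if
$\dist(\xi,D)\le2r$, and otherwise take a corkscrew point in $\Omega\cap B(\xi,r)$. All
points of $D\cap\Omega$ are ground points, and the pair is anchored.
\end{remark}

\section{A universal extension operator for anchored pairs}\label{S3}

Fix an anchored pair and let $\W:=\W(N)$. For $Q\in\W$ put $r_Q:=d(x_Q)$, and choose
$\xi_Q\in N$ with $|x_Q-\xi_Q|=r_Q$. Call $Q$ {\tt exterior} if
$Q^+\cap\overline\Omega=\emptyset$, and let $\W_e$ be the family of exterior cubes. As in
\cite{BBHT}, we combine extension by zero across $D$ with Jones' method of gluing
polynomials. Note that if $u\in\CD(\Omega)$, then $\widetilde u$ is smooth in
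$\R^n\setminus N$ and vanishes near every point of $(D\cup\Omega^c)\setminus N$.

For $L\ge1$, let $U_L(Q)$ be the set of all $y\in\Omega\cap B(x_Q,Lr_Q)$ such that $d(y)$
or $d_*(y)$ lies in $[r_Q/L,Lr_Q]$. Put
\[
A_Lg(Q):=|Q|^{-1}\int_{U_L(Q)}|g|.
\]
Each $y$ belongs to at most $C_L$ of the sets $U_L(Q)$, and $|U_L(Q)|\le C_L|Q|$. By
H\"older's inequality,
\begin{equation}\label{AL}
\Big\|\sum_{Q\in\W}A_Lg(Q)\,\mathbf 1_Q\Big\|_{L^p(\R^n)}\le C_L\|g\|_{L^p(\Omega)},
\qquad1\le p\le\infty.
\end{equation}

\begin{lemma}\label{chain}
Given $k\in\mathbb N$ and $K\ge1$, there are $L$ and $C$ with the following property. Let
$u\in\CD(\Omega)$, $Q\in\W$ and $r=r_Q$. Let
\[
\mathcal B\subseteq\{*\}\cup\{b:\ |b-x_Q|\le Kr,\ d(b)\ge r/K\}
\]
have $\varrho$-diameter at most $K$. Then there is $P\in\Pol_{k-1}$, with $P=0$ if
$*\in\mathcal B$, such that for all $b\in\mathcal B\setminus\{*\}$
\begin{equation}\label{fit}
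\fint_{B_b}|\nabla^i(\widetilde u-P)|\le Cr^{k-i}A_L(\nabla^ku)(Q),\qquad0\le i<k.
\end{equation}
\end{lemma}

\begin{proof}
We consider only points $z$ within quasihyperbolic distance $2K+1$ of
$\mathcal B\setminus\{*\}$. They satisfy $d(z)\approx r$ and $|z-x_Q|\le Cr$, so
$\Omega\cap B_z\subseteq U_L(Q)$ for large $L$. Say that $P$ \emph{fits} at $z$ if
\eqref{fit} holds for $b=z$ with a controlled constant.

By Poincar\'e's inequality, some polynomial fits at each $z$. If $P$ satisfies \eqref{fit}
merely with a ball of radius $cr$ inside $B_z$ in place of $B_z$, then $P$ fits at $z$.
This follows by comparing $P$ with a polynomial that fits at $z$ and using the equivalence
of norms on $\Pol_{k-1}$. In particular, fitting passes from $z$ to $z'$ when
$|z-z'|\le d(z)/4$, and hence along curves of bounded quasihyperbolic length. This proves
the lemma if $*\notin\mathcal B$ and $\mathcal B$ has $\qh$-diameter at most $K$.

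Otherwise $\varrho(b,*)\le2K$ for all $b\in\mathcal B$, and it is enough to show that $0$
fits at each ground point $z$. In case (G1), apply \eqref{Fr} in $B_z$ to the derivatives
of $\widetilde u$.

In case (G2), let $B:=B(z,d_*(z)/4)$ and let $G$ be the component of $\Omega\cap B$
containing $z$. No point of $\Gamma\cap B$ lies in $\overline G$, since otherwise a path
inside $B$ would join $z$ to $\Gamma$. Thus $u\mathbf 1_G$ is smooth in $B$ and vanishes
near $B\cap(D\cup\Omega^c)$. Moreover $|d_*-d_*(z)|\le d_*(z)/2$ on $G$, and
$d_*(z)\approx r$, so $G\subseteq U_L(Q)$ for large $L$. Now \eqref{Fr} gives
$\int_G|\nabla^iu|\le Cr^{n+k-i}A_L(\nabla^ku)(Q)$. As $G\cap B_z$ contains
$B(z,d_\Omega(z)/4)$, whose radius is comparable to $r$, the polynomial $0$ fits at $z$.
\end{proof}

We now define the operator. As in \cite{St,Ro}, universality comes from using data at
arbitrarily large multiples of the scale of a cube. We implement this by Abel--Goncharov
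interpolation, in which the derivatives of order $j$ are sampled at the scale $R_jr_Q$.
The numbers $R_{-1}=R_0=1<R_1<\cdots$ will be chosen below.

Fix $0\le\omega\in\Cc(B(0,1))$ with integral $1$. For $b\notin N$ put
$\omega_b(y):=t^{-n}\omega((y-b)/t)$, where $t=d(b)/4$. Let $Q\in\W_e$ and $r=r_Q$. Define
\[
b_j=b_j(Q):=a(\xi_Q,R_jr)\ \text{ if }R_jr\le\delta,\qquad b_j:=*\ \text{ otherwise}.
\]
Let $\mu_j:=\omega_{b_j}\,dy$ if $b_j\ne*$, and let $\mu_j$ be the unit mass at $x_Q$ if
$b_j=*$. Then $\mu_j$ is a probability measure supported in $B(x_Q,3R_jr)$.

For $P\in\Pol_j$ and $i\le j$ we have
\begin{equation}\label{AG}
\sup_{B(x_Q,3R_{j-1}r)}|\nabla^iP|\le C_j\sum_{i\le|\beta|\le j}(R_{j-1}r)^{|\beta|-i}
\Big|\int\partial^\beta P\,d\mu_{|\beta|}\Big|,
\end{equation}
where $C_j$ depends only on $n$ and $j$. This follows by downward induction on $i$ from
the mean value theorem, since $\nabla^jP$ is constant and $\mu_0,\dots,\mu_{j-1}$ are
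supported in the indicated ball. Consequently, for each multi-index $\alpha$ there is a
unique $q_\alpha\in\Pol_{|\alpha|}$ with
$\int\partial^\beta q_\alpha\,d\mu_{|\beta|}=\delta_{\alpha\beta}$ for all $\beta$.

For $u\in L^p(\Omega)$ put
\[
\lambda_\alpha(u):=(-1)^{|\alpha|}\int_\Omega u\,\partial^\alpha\omega_{b_{|\alpha|}}
\ \text{ if }b_{|\alpha|}\ne*,\qquad\lambda_\alpha(u):=0\ \text{ otherwise},
\]
and
\[
F_Q:=\sum_\alpha\lambda_\alpha(u)q_\alpha,\qquad
F_Q^k:=\sum_{|\alpha|<k}\lambda_\alpha(u)q_\alpha.
\]
The first sum is finite. Finally, define
\begin{equation}\label{defE}
\Ext u:=\widetilde u+w,\qquad w:=\sum_{Q\in\W_e}\varphi_QF_Q.
\end{equation}
Clearly $\Ext$ is linear and $(\Ext u)|_\Omega=u$.

\begin{lemma}\label{tail}
The $R_j$ can be chosen, depending only on $n$ and $M$, so that the following holds for
all $k\ge0$ and $u\in\CD(\Omega)$. Put
\[
\tau_k(Q):=\sum_{j\ge k,\ b_j\ne*}2^{-j}\fint_{B_{b_j}}|\nabla^k\widetilde u|.
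\]
Then
\begin{gather}
|\nabla^i(F_Q-F_Q^k)|\le Cr_Q^{k-i}\tau_k(Q)\quad\text{on }Q^+,\quad0\le i\le k,
\label{t1}\\
\Big\|\sum_{Q\in\W_e}\tau_k(Q)\mathbf 1_Q\Big\|_{L^p(\R^n)}
\le C\|\nabla^ku\|_{L^p(\Omega)},\quad1\le p\le\infty.\label{t2}
\end{gather}
For $k=0$ these estimates hold for all $u\in L^p(\Omega)$.
\end{lemma}

\begin{proof}
Let $j\ge k$ and $b_j\ne*$. In $\lambda_\alpha(u)$, $|\alpha|=j$, move $k$ derivatives
onto $\widetilde u$. Using $d(b_j)\ge R_jr/M$ and \eqref{AG}, we find on $Q^+$
\[
\Big|\nabla^i\sum_{|\alpha|=j}\lambda_\alpha(u)q_\alpha\Big|
\le C_j'M^jR_{j-1}^j\,R_j^{k-j}\,r^{k-i}\fint_{B_{b_j}}|\nabla^k\widetilde u|,
\]
where $C_j'\ge1$ depends only on $n$ and $j$. Choose $R_j:=2^jC_j'M^jR_{j-1}^j$ for
$j\ge1$. Then $C_j'M^jR_{j-1}^jR_j^{k-j}\le2^{-j}$ whenever $j>k$, and \eqref{t1} follows.

Fix $j$ and $y$. If $y\in B_{b_j(Q)}$, then $d(y)\approx R_jr_Q$,
$|B_{b_j(Q)}|\approx d(y)^n$ and $Q\subseteq B(y,Cd(y))$. The constants depend only on $n$
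and $M$. The cubes do not overlap, so
\[
\sum_{Q:\ b_j(Q)\neq*}\frac{|Q|}{|B_{b_j(Q)}|}\,\mathbf 1_{B_{b_j(Q)}}(y)\le C
\]
uniformly in $j$. Jensen's inequality and summation over $j$ give \eqref{t2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $u=\phi|_\Omega$ with $\phi\in\Cc(\R^n\setminus D)$.

\smallskip
\emph{Step 1: for every $k\ge0$,}
\begin{equation}\label{main}
\|\nabla^kw\|_{L^p(\R^n\setminus N)}
\le C\big(\|\nabla^ku\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}\big).
\end{equation}
By Lemma~\ref{tail} and Leibniz's rule, we may replace $w$ by
$w_k:=\sum_{Q\in\W_e}\varphi_QF_Q^k$, and assume $k\ge1$. By \eqref{AL}, it is then enough
to prove that on each $Q_0\in\W$
\begin{equation}\label{loc}
|\nabla^kw_k|\le C\big(A_L(\nabla^ku)(Q_0)+A_Lu(Q_0)\big).
\end{equation}
Let $r=r_{Q_0}$, and let $\mathcal N$ be the set of exterior cubes touching $Q_0$; a cube
touches itself. We may assume $\mathcal N\ne\emptyset$. Let $c=c(n,k,M)>0$ be small. If
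$r\ge c\delta$, then \eqref{loc} follows from \eqref{AG} and the bound
$|\lambda_\alpha(u)|\le Cr^{-|\alpha|}A_Lu(Q_0)$ for $|\alpha|<k$.

Let $r<c\delta$. By repeated use of (A2), the set
$\mathcal B:=\{b_j(Q):Q\in\mathcal N,\ j<k\}$ has bounded $\varrho$-diameter. If some cube
$Q'$ touching $Q_0$ is not exterior, we add $*$ to $\mathcal B$. The diameter stays
bounded. Indeed, for $Q\in\mathcal N$ the connected set $Q^+\cup Q_0\cup(Q')^+$ contains a
point $x\in\partial\Omega$. This point is at bounded quasihyperbolic distance from the
ground point $x_Q$, and (A3) and (A2) apply.

Let $P$ be given by Lemma~\ref{chain} for $Q_0$ and $\mathcal B$. For $Q\in\mathcal N$ and
$|\beta|=j<k$, the number $\int\partial^\beta(F_Q^k-P)\,d\mu_j$ equals
$\int\partial^\beta(\widetilde u-P)\,\omega_{b_j}$ if $b_j\ne*$. If $b_j=*$ it equals $0$,
because then $P=0$. Hence \eqref{fit} and \eqref{AG} give
\[
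|\nabla^i(F_Q^k-P)|\le Cr^{k-i}A_L(\nabla^ku)(Q_0)\quad\text{on }Q^+,\quad i\le k.
\]
Either all cubes touching $Q_0$ are exterior, or $P=0$. In both cases
$w_k-P=\sum_{Q\in\mathcal N}\varphi_Q(F_Q^k-P)$ on $Q_0$, and \eqref{loc} follows.

\smallskip
\emph{Step 2: behavior at $N$.} On $\R^n\setminus N$, the function $h:=\Ext u-\phi$ is
smooth, and
\[
h=\sum_{Q\in\W_e}\varphi_Q(F_Q-\phi)+\sum_{Q\notin\W_e}\varphi_Q(\widetilde u-\phi).
\]
Fix $k$, put $2s:=\min\{1,\dist(D,\supp\phi)\}$, and let $r=r_Q$ be small in terms of $k$
and $s$.

If $\dist(x_Q,D)\le s$, then $\phi=0$ on $B(x_Q,3R_kr)$. So $\widetilde u=\phi=0$ on
$Q^+$, and $F_Q^k=0$ if $Q$ is exterior.

If $\dist(x_Q,D)>s$, then $B(x_Q,3R_kr)$ misses $D$. When $Q\notin\W_e$, it follows that
$Q^+\subseteq\Omega$, and $\widetilde u=\phi$ there. When $Q\in\W_e$, (A1) shows that
$b_j\in\Omega$ for $j<k$, and then $B_{b_j}\subseteq\Omega$. Thus
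$\lambda_\beta(u)=\int\partial^\beta\phi\,d\mu_{|\beta|}$ for $|\beta|<k$. Apply
\eqref{AG} to the difference between $F_Q^k$ and the Taylor polynomial of $\phi$ at $x_Q$
of degree $k-1$. This gives $|\nabla^i(F_Q^k-\phi)|\le C_{k,\phi}r^{k-i}$ on $Q^+$ for
$i\le k$.

Together with \eqref{t1}, these estimates show that $|\nabla^ih|\le C_{k,\phi}d^{k-i}$
near $N$ whenever $i\le k$. Since $k$ is arbitrary, setting $h=0$ on $N$ gives a smooth
function on $\R^n$. It vanishes on $\Omega$, so it vanishes to infinite order on
$\overline\Omega$.

\smallskip
\emph{Step 3: conclusion.} The function $g:=\phi+h$ is smooth and vanishes to infinite
order on $D$. It has compact support, because $F_Q=0$ unless $r_Q\le\delta$ and
$B(x_Q,3\delta)$ meets $\supp\phi$. Cutting $g$ off in shrinking neighborhoods of $D$
shows that $g\in W^{k,p}_D(\R^n)$ for all $k$ and $p$.

By \eqref{null} and the inclusion $N\setminus\Gamma\subseteq D$, all derivatives of $g$
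vanish a.e.\ on $N$. So $g=\Ext u$ a.e., and \eqref{main} gives
$\|\Ext u\|_{W^{k,p}(\R^n)}\le C\|u\|_{W^{k,p}(\Omega)}$. Finally, $\Ext$ is bounded on
$L^p$ by Lemma~\ref{tail} with $k=0$, so \eqref{ext} follows by density. The assertion
about (C) and (DC) is Proposition~\ref{cigar}.
\end{proof}

Step~2 also shows that the same operator maps $W^{k,p}_\Sigma(\Omega)$ into
$W^{k,p}_\Sigma(\R^n)$ for every closed $\Sigma$ with
$D\subseteq\Sigma\subseteq\overline\Omega$.

\section{Necessity of the geometric condition in the plane}\label{S4}

Let $\Omega$ and $D$ be as in Theorem~\ref{T2}, and let $m\ge0$ be the number of arcs in
$D$. The implication (i)$\Rightarrow$(ii) is Theorem~\ref{T1}, and (ii)$\Rightarrow$(iii)
is trivial. Assume (iii). By the open mapping theorem, every $u\in W^{1,2}_D(\Omega)$ has
an extension in $W^{1,2}_D(\R^2)$ of norm at most $A\|u\|_{W^{1,2}(\Omega)}$.

By a theorem of J.L.~Lewis \cite{Le}, restrictions of smooth functions on $\R^2$ are dense
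in $W^{1,2}(\Omega)$ for every Jordan domain. Hence each $u\in W^{1,2}(\Omega)$ which
vanishes near $D$ belongs to $W^{1,2}_D(\Omega)$.

For $s<t$, the {\tt logarithmic cutoff} about $z$ between the radii $s$ and $t$ is the
continuous function which equals $0$ on $B(z,s)$, equals $1$ outside $B(z,t)$, and is
affine in $\log|\cdot-z|$ in between. Its Dirichlet integral is $2\pi/\log(t/s)$.

\begin{lemma}\label{test}
For each $K\ge1$ there are $\Lambda_K>K$ and $c_K,\delta_K>0$ with the following property.
Let $r\le\delta_K$ and $B=B(\xi,Kr)$. Let $u\in W^{1,2}(\Omega)$, $0\le u\le1$, vanish
near $D\cap\overline{B(\xi,\Lambda_Kr)}$ and equal $1$ near a continuum in $\Omega\cap B$
of diameter at least $r/K$. If $u=0$ near another such continuum, or if $D$ meets $B$,
then $\int_\Omega|\nabla u|^2\ge c_K$.
\end{lemma}

\begin{proof}
Let $1-\chi$ be the logarithmic cutoff about $\xi$ between $2Kr$ and $\Lambda r$. Then
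$\chi u\in W^{1,2}_D(\Omega)$ has an extension $v\in W^{1,2}_D(\R^2)$ with
\[
\int_{\R^2}|\nabla v|^2\le CA^2\Big(\int_\Omega|\nabla u|^2
+\frac1{\log(\Lambda/2K)}+\Lambda^2r^2\Big).
\]
Inequality \eqref{Fr} applies in $2B$ to $1-v$ and to $v$. For $v$, in the case when $D$
meets $B$, note that $D\cap2B$ contains an arc of diameter $r/K$ if $r$ is small, and
approximate $v$ by functions vanishing near $D$. Adding the two inequalities gives
$\int|\nabla v|^2\ge c(K)$. Now take $\Lambda$ large and then $\delta_K$ small.
\end{proof}

We use the following facts about a conformal map $f$ of the unit disc $\mathbb D$ onto
$\Omega$; see \cite{Po}. It extends to a homeomorphism of the closures and preserves
Dirichlet integrals. By Koebe's theorems, $d_\Omega(f(w))\approx(1-|w|)|f'(w)|$, and
$f(B(0,\frac12))$ contains $B(f(0),d_\Omega(f(0))/8)$. In particular, $\qh$ is at most a
constant times the hyperbolic distance of $\Omega$. Finally
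\cite[Corollary~4.18]{Po}, every arc of $\partial\mathbb D$ of length at least $\tau$
contains a point $\zeta$ with
\begin{equation}\label{ray}
\operatorname{length}f([0,\zeta))\le C_\tau\,d_\Omega(f(0)).
\end{equation}

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(i)} in Theorem~\ref{T2}]
Lemma~\ref{test} will be used for finitely many values of $K$. We take $\delta$ smaller
than the corresponding $\delta_K$ and small compared with $\diam\Omega$. The constant $M$
is chosen last. Let $\xi\in N$ and $r\le\delta$.

\smallskip
\emph{Step 1: the anchors.} If $\dist(\xi,D)\le\Lambda_8r$, put $a(\xi,r):=*$. Otherwise,
join a point of $\Omega\cap B(\xi,r/4)$ to a point of $\Omega\setminus B(\xi,r)$ by a
hyperbolic geodesic. Let $a=a(\xi,r)$ be a point on it with $|a-\xi|=r/2$. We claim that
\begin{equation}\label{cork}
d_\Omega(a)\ge\varepsilon r
\end{equation}
for a fixed $\varepsilon\in(0,1)$. This gives (A1).

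Choose $f$ with $f(0)=a$ so that the geodesic lies in $f((-1,1))$. Apply \eqref{ray} to an
arc in the upper half-circle and to one in the lower half-circle. We get a crosscut
through $a$ which lies in $B(a,s)$, where $s=Cd_\Omega(a)$, and which separates the two
parts of the geodesic. Suppose $s<r/10$. Let $u$ be the logarithmic cutoff about $a$
between $s$ and $r/10$ on one side of the crosscut, and let $u=0$ on the other side. Both
parts of the geodesic cross the annulus $r/8\le|y-a|\le r/4$. Lemma~\ref{test} with $K=8$
therefore gives $2\pi/\log(r/10s)\ge c_8$, which proves \eqref{cork}.

\smallskip
\emph{Step 2: if $a=a(\xi,r)\in\Omega$ and $\dist(\xi,D)\le K_1r$, then
$\varrho(a,*)\le C$, provided $M$ is large.} The constants in this step depend on $K_1$.

Let $f(0)=a$. Let $I$ be a longest one of the $m$ arcs of $f^{-1}(D)$, and let $\tau$ be
its length. If $\tau<1/4$, let $g$ be the minimum of the logarithmic cutoffs between
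$\tau$ and $1/4$ about the midpoints of these arcs. Then $u=g\circ f^{-1}$ vanishes near
$D$ and equals $1$ on $B(a,\varepsilon r/8)$. Its Dirichlet integral is at most
$2\pi m/\log(1/4\tau)$. By Lemma~\ref{test}, $\tau\ge\tau_0>0$.

Choose $\zeta$ in the middle third of $I$ with
$\operatorname{length}f([0,\zeta))\le Cr$, and put $z_t:=f(t\zeta)$. We claim that
\begin{equation}\label{dstar}
c_0r\le d_*(z_t)\le Cr,\qquad0\le t<1.
\end{equation}
The upper bound holds because a boundary point nearest to $a$ lies in $B(\xi,2r)$, and
hence in $\Gamma$.

For the lower bound, let $\gamma\subseteq B(z_t,\lambda r)$ be a path from $z_t$ to
$\Gamma$ in $\Omega$. Its preimage joins $t\zeta$ to $\partial\mathbb D\setminus I$, so it
has diameter at least $c\tau_0$. By Koebe's theorems and \eqref{cork}, the images of the
circles $|w|=1/4$ and $|w|=1/2$ are at least $3c_1r$ apart. So one of them misses
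$\overline{B(z_t,c_1r)}$. If $\lambda<c_1$, let $\psi$ be the logarithmic cutoff about
$z_t$ between $\lambda r$ and $c_1r$. Applying \eqref{Fr} in $\mathbb D$ to $\psi\circ f$
and $1-\psi\circ f$, we get $2\pi/\log(c_1/\lambda)\ge c\tau_0^2$. This proves
\eqref{dstar}.

Next,
\[
\int_0^1d_\Omega(z_t)\,\frac{dt}{1-t}\le C\operatorname{length}f([0,\zeta))\le Cr.
\]
So there is $t$ with $\log\frac1{1-t}\le C$ and $d_\Omega(z_t)\le c_0r/8$. The point
$z=z_t$ is at bounded hyperbolic distance from $a$. Hence $\qh(a,z)\le C$ and
$d_\Omega(z)\ge r/C$. By \eqref{dstar}, $8d_\Omega(z)\le d_*(z)\le Cd_\Omega(z)$. Thus
$B(z,d_*(z)/4)$ contains an arc of $\partial\Omega$ of diameter at least $d_*(z)/9$, and
$z$ satisfies (G2).

\smallskip
\emph{Step 3: verification of {\rm(A2)} and {\rm(A3)}.} Let $a=a(\xi,r)$ and
$a'=a(\xi',r')$ be as in (A2). Put $K:=16/\varepsilon$ and
$K':=\max\{\Lambda_K,\Lambda_8+1\}$. If $\dist(\xi,D)\le K'r$, then Step~2 with
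$K_1=2K'+2$ shows that both anchors are at bounded $\varrho$-distance from $*$.

Otherwise $a,a'\in\Omega$. Map $\Omega$ conformally onto the strip
$|\operatorname{Im}w|<\pi/2$ so that $a\mapsto0$ and $a'\mapsto h\ge0$. Then $h$ is the
hyperbolic distance between $a$ and $a'$. If $h>4$, consider the function which is $1$ for
$\operatorname{Re}w\le2$, is $0$ for $\operatorname{Re}w\ge h-2$, and is affine in
between. Its Dirichlet integral is $\pi/(h-4)$. Transferred to $\Omega$, it equals $1$ on
$B(a,\varepsilon r/16)$ and $0$ on $B(a',\varepsilon r/16)$. Lemma~\ref{test} gives
$h\le C$, so $\qh(a,a')\le C$.

Finally, let $x$ be as in (A3). Then $x\in D$, so $a(\xi,r)=*$. The ball $B_x$ contains an
arc of $\partial\Omega$ of diameter at least $r/3$, so $x$ satisfies (G1) and
$\varrho(x,*)=0$.
\end{proof}

\section{Linear extension from arbitrary domains}\label{S5}

We now prove the nontrivial implication in Theorem~\ref{T3}. A connected set satisfies
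(DC), so we assume that either (DC) holds or $n/p\notin\{1,\dots,k\}$. Write $\|\cdot\|$
for the norm of $W^{k,p}(\R^n)$ and $\mathcal M$ for the Hardy--Littlewood maximal
operator. Put
\[
Y:=W^{k,p}_D(\R^n),\qquad Z:=\{v\in Y:\ v=0\text{ a.e.\ on }\Omega\}.
\]
By hypothesis and the open mapping theorem, each $u\in W^{k,p}_D(\Omega)$ has an extension
$v\in Y$ with $\|v\|\le A\|u\|_{W^{k,p}(\Omega)}$. It suffices to construct a bounded
linear projection $\Pi$ of $Y$ onto $Z$. Indeed, $\Ext u:=v-\Pi v$ is then independent of
the choice of $v$ and satisfies \eqref{ext}.

The first lemma replaces the measure density theorem of \cite{HKT}. It says that $\Omega$
can become sparse only at places and scales where the Dirichlet condition is strong.

\begin{lemma}\label{sparse}
There are $\eta\in(0,|B(0,1)|)$, $r_0\in(0,1]$ and $C$ with the following property. If
$x\in\Omega$, $r\le r_0$ and
\begin{equation}\label{trans}
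|\Omega\cap B(x,r)|\ge\eta r^n,\qquad|\Omega\cap B(x,2r)|<\eta(2r)^n,
\end{equation}
then
\begin{equation}\label{locFr}
\sum_{i<k}r^{i-k}\|\nabla^iv\|_{L^p(B(x,2r))}\le C\|\nabla^kv\|_{L^p(B(x,2r))}
\qquad\text{for all }v\in Y.
\end{equation}
In particular, $\dist(x,D)\le2r$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ and $e:=r^{k-n/p}\|\nabla^kv\|_{L^p(2B)}$. Choose $P\in\Pol_{k-1}$ with
\[
\sum_{i\le k}r^{i-n/p}\|\nabla^i(v-P)\|_{L^p(2B)}\le Ce,
\]
and put $[P]:=\sum_{i<k}r^i|\nabla^iP(x)|$. We must show that $[P]\le Ce$.

Take a standard cutoff $\chi\in\Cc(2B)$ equal to $1$ on $B$. By \eqref{trans},
$(\chi v)|_\Omega$ has an extension $w\in Y$ with
\begin{equation}\label{w1}
r^{k-n/p}\|\nabla^kw\|_{L^p(\R^n)}\le C(A+1)\big(\eta^{1/p}[P]+e\big).
\end{equation}
If $2B$ misses $\Gamma$, we take for $w$ the extension by zero. We claim that
\begin{equation}\label{w2}
\sum_{i\le k}r^{i-k}\|\nabla^iw\|_{L^p(3B)}\le C\|\nabla^kw\|_{L^p(\R^n)},
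\end{equation}
where $C$ depends only on $n,k,p$.

Assume this for the moment, and let $q:=np/(n-1)>p$. On $\Omega\cap B$ we have
$P=w-(v-P)$. Also, $\sum_{i<k}r^i|\nabla^iP|\ge c[P]$ at every point of $B$. The embedding
$W^{1,p}(B)\subseteq L^q(B)$, applied to the derivatives of $w$ and of $v-P$, gives
\[
c\,\eta^{1/q}[P]\le\sum_{i<k}r^{i-n/q}\|\nabla^iP\|_{L^q(\Omega\cap B)}
\le C(A+1)\big(\eta^{1/p}[P]+e\big).
\]
For small $\eta$ this yields $[P]\le Ce$.

It remains to prove \eqref{w2}. This is clear if $2B$ misses $\Gamma$, since then $w$ is
supported in $2B$. Otherwise, let $l$ be the largest integer in $[0,k]$ with $lp<n$, and
let $s:=np/(n-lp)$. Sobolev's inequality on $\R^n$ controls the terms with $i\ge k-l$ in
\eqref{w2}, and gives $\|\nabla^{k-l}w\|_{L^s}\le C\|\nabla^kw\|_{L^p}$. If $l=k$ we are
done. If $l<k$, then $s\ge n$, and it suffices to prove
\begin{equation}\label{w3}
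\|g\|_{L^s(3B)}\le Cr\|\nabla g\|_{L^s(3B)}\qquad\text{for }g=\partial^\alpha w,\
|\alpha|<k-l.
\end{equation}
Note that $g=0$ on the open set $\Omega\setminus\overline{2B}$.

Suppose (DC) holds, and take $r_0<\delta_0/6$. By Lemma~\ref{spheres}, this open set meets
every sphere $\partial B(x,t)$ with $2r<t<3r$. Since $s>n-1$, Morrey's inequality on
almost every such sphere bounds $\|g\|_{L^s(3B\setminus2B)}$ by the right side of
\eqref{w3}. Poincar\'e's inequality then gives \eqref{w3}.

Suppose instead that $n/p\notin\{1,\dots,k\}$. Then $s>n$, the function $g$ is continuous,
and $g=0$ on $D$. So \eqref{w3} follows from Morrey's inequality if $3B$ meets $D$ or
$\Omega\setminus\overline{2B}$. If it meets neither, then
$\mathbf 1_{\Omega\cap3B}\in\CD(\Omega)$, with norm at most $|3B|^{1/p}$. As $kp>n$, the
space $Y$ embeds in $L^\infty$, so this is impossible when $r_0$ is small.

The last assertion of the lemma follows since otherwise some $v\in Y$ would equal $1$ on
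$2B$.
\end{proof}

Put $r_j:=2^{-j}r_0$. For $j\ge1$, let $E_j$ be the set of $x\in\Omega$ which satisfy
\eqref{trans} with $r=r_j$. Define
\[
V_j(t):=\{x:\dist(x,E_j)<tr_j\}\quad(j\ge1),\qquad V_0(t):=\R^n.
\]
By Lemma~\ref{sparse}, the family $\{V_j(4)\}$ is locally finite in $\R^n\setminus D$. On
that set define
\[
W_t(x):=\max\{r_j^{-1}:\ x\in V_j(t)\},\qquad W:=W_4\ge1.
\]
Elements of $Y$ and their derivatives vanish a.e.\ on $D$, so $D$ plays no role in the
integrals below.

Choose smooth functions $0\le\sigma_j\le1$, equal to $1$ on $V_j(2)$ and supported in
$V_j(4)$, with $|\nabla^i\sigma_j|\le Cr_j^{-i}$. Summing a geometric series gives
\begin{equation}\label{geo}
\sum_jr_j^{-s}\mathbf 1_{V_j(4)}\le C_sW^s\qquad(s>0).
\end{equation}
Fix also a smooth function $0\le h\le1$ with $h=1$ on $(-\infty,\frac12]$ and $h=0$ on
$[1,\infty)$.

Simply adding the inequalities \eqref{locFr} over all scales would give a divergent sum.
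We avoid this by an absorption argument in the spirit of A.~Wannebo \cite{Wa}.

\begin{lemma}[Hardy inequality]\label{hardy}
For all $v\in Y$ we have $\sum_{i\le k}\|W^{k-i}\nabla^iv\|_{L^p}\le C\|v\|$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume $v\in\Cc(\R^n\setminus D)$. Then the quantities
\[
I_t:=\sum_{i<k}\int W_t^{(k-i)p}|\nabla^iv|^p
\]
are finite. Let $g$ be a derivative of $v$ of order $i<k$. Suppose $W(x)=r_j^{-1}$ with
$j\ge1$, and pick $y\in E_j$ with $|x-y|<4r_j$. Then
\[
|g(x)|\le\fint_{B(y,r_j)}|g|+C\int_{B(y,4r_j)}|x-z|^{1-n}|\nabla g(z)|\,dz.
\]
We have $W_1\ge r_j^{-1}$ on the first ball and $W\ge r_j^{-1}$ on the second. Hence, at
$x$,
\[
W^{k-i}|g|\le C\mathcal M(W_1^{k-i}g)+C\mathcal M(W^{k-i-1}\nabla g).
\]
This also holds where $W=r_0^{-1}$, since $W=W_1$ there. The maximal theorem and downward
induction on $i$ give
\begin{equation}\label{h1}
I_4\le C(I_1+\|v\|^p).
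\end{equation}

Next, sum \eqref{locFr} over a maximal $r_j$-separated subset of $E_j$. This gives
\begin{equation}\label{h2}
\sum_{i<k}r_j^{(i-k)p}\int_{V_j(1)}|\nabla^if|^p\le C\int_{V_j(2)}|\nabla^kf|^p,
\qquad f\in Y,\ j\ge1.
\end{equation}
For $L\ge2$ put $\nu_j:=\sum_{m\ge j}\sigma_m$ and $\chi_j:=h(\nu_j/L)$. Suppose
$W_1(x)=r_j^{-1}$ with $j\ge1$. If $\nu_j(x)<L/2$, then $\chi_j=1$ near $x$. Otherwise
$x\in V_m(4)$ for at least $L/2$ indices $m\ge j$, so $W_1(x)\le2^{1-L/2}W(x)$. Applying
\eqref{h2} to $f=\chi_jv$, we obtain
\[
I_1\le C\|v\|^p+2^{(1-L/2)p}I_4+C\sum_{j\ge1}\int_{V_j(2)}|\nabla^k(\chi_jv)|^p.
\]
The $j$th integrand vanishes unless $\sigma_j=1$ and $\nu_j\le L$. At each point this
happens for at most $L$ indices. Moreover, $|\nabla^i\chi_j|\le CL^{-1}W^i$ for
$1\le i\le k$, by \eqref{geo}. So the last sum is at most $CL\|v\|^p+CL^{1-p}I_4$. With
\eqref{h1}, this gives
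\[
I_4\le CL\|v\|^p+C\big(2^{-Lp/2}+L^{1-p}\big)I_4,
\]
where $C$ does not depend on $L$. Since $p>1$, the last term is absorbed for large $L$.
\end{proof}

The Hardy inequality lets us split a function into pieces, each of which sees only a dense
part of $\Omega$. Define the closed sets
\[
S_j:=\{x\in\R^n:\ |\Omega\cap B(x,r_m)|\ge\eta r_m^n\text{ for all }m\ge j\},
\]
and put
\[
Y_j:=\{v\in Y:\ v=0\text{ a.e.\ on }\Omega\setminus S_j\},\qquad
\|v\|_{(j)}:=\sum_{i\le k}r_j^{i-k}\|\nabla^iv\|_{L^p}.
\]

\begin{lemma}\label{part}
There are functions $\alpha_j,\beta_j\in\mathscr C^k(\R^n\setminus D)$, $j\ge0$, with
$\sum_j\alpha_j\beta_j=1$ and the following properties. For $v\in Y$ we have
$\alpha_jv\in Y_j$. For $(v_j)\in\ell^p(Y)$ the series $\sum_j\beta_jv_j$ converges in
$Y$. Moreover,
\begin{equation}\label{an}
\sum_j\|\alpha_jv\|_{(j)}^p\le C\|v\|^p,\qquad
\Big\|\sum_j\beta_jv_j\Big\|^p\le C\sum_j\|v_j\|^p.
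\end{equation}
\end{lemma}

\begin{proof}
Let $p'$ be the conjugate exponent. Put
\begin{gather*}
\theta_j:=\sigma_j^{kpp'},\qquad t_j:=\sum_{m>j}\theta_m,\qquad
\Theta:=\sum_j\theta_jh(t_j)^2,\\
\alpha_j:=\sigma_j^{kp'}h(t_j),\qquad\beta_j:=\sigma_j^{kp}h(t_j)/\Theta.
\end{gather*}
At each point $t_j$ decreases to $0$, and $\theta_0=1$. Looking at the first index with
$t_j\le1$, respectively $t_j\le\frac12$, we see that
\begin{equation}\label{two}
\sum_{j:\,t_j\le1}\theta_j\le2,\qquad\sum_{j:\,t_j\le1/2}\theta_j\ge\tfrac12.
\end{equation}
Thus $\frac12\le\Theta\le2$. Since $p+p'=pp'$, we have $\sum_j\alpha_j\beta_j=1$.

All the exponents exceed $k$, so these functions are of class $\mathscr C^k$. By
\eqref{geo}, $|\nabla^ih(t_j)|\le CW^i\mathbf 1_{\{t_j\le1\}}$. Hence, for $s>k$ and
$0\le i\le k$,
\[
\big|\nabla^i\big(\sigma_j^sh(t_j)\big)\big|
\le C\sigma_j^sW^i\mathbf 1_{\{t_j\le1\}}+Cr_j^{-1}W^{i-1}\mathbf 1_{V_j(4)},
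\]
and the same holds with $h^2$ in place of $h$. Summing by means of \eqref{two} and
\eqref{geo}, we get first $|\nabla^i\Theta|\le CW^i$, and then
\[
\sum_j|\nabla^i\alpha_j|^p\le CW^{ip},\qquad\sum_j|\nabla^i\beta_j|^{p'}\le CW^{ip'}.
\]
Note that $r_j^{-1}\le W$ on $\supp\alpha_j$. Now \eqref{an} follows from Leibniz's rule,
H\"older's inequality in $j$, and Lemma~\ref{hardy}. It is obtained first for functions in
$\Cc(\R^n\setminus D)$, whose products with $\alpha_j$ and $\beta_j$ lie in $Y$ by
mollification, and then by density.

Finally, let $x\in\Omega\setminus(S_j\cup D)$. As $\eta<|B(0,1)|$, there is a largest $m$
with $|\Omega\cap B(x,r_m)|<\eta r_m^n$, and $m\ge j$. Then $x\in E_{m+1}$, so
$t_j(x)\ge1$ and $\alpha_j(x)=0$. Hence $\alpha_jv\in Y_j$.
\end{proof}

To treat a single piece we use polynomial projections on dense sets, as in \cite{Sh,HKT}.
They must be corrected so as to vanish on $D$ and on the rest of $\Omega$. On each Whitney
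cube this is a finite dimensional problem, so it can be solved linearly.

\begin{lemma}\label{core}
There are linear maps $\Pi_j:Y_j\to Z$ with $\Pi_jv=v$ for $v\in Z$ and
$\|\Pi_jv\|\le C\|v\|_{(j)}$, where $C$ does not depend on $j$.
\end{lemma}

\begin{proof}
If $S_j=\emptyset$, then $Y_j=Z$ and we take the identity. Otherwise, let $Q\in\W(S_j)$
and $\ell=\ell(Q)$. If $\ell>r_j$, put $P_Qv:=0$. If $\ell\le r_j$, let $B_Q$ be a ball of
radius $r_m\in[\ell,2\ell)$ centered at a point of $S_j$ nearest to $Q$. Let $P_Q$ be the
orthogonal projection of $L^2(\Omega\cap B_Q)$ onto $\Pol_{k-1}$, extended to $L^1$. Put
$e_Q:=\varphi_Q(v-P_Qv)$. We claim that
\begin{equation}\label{eQ}
\sum_Q\|e_Q\|^p\le C\|v\|_{(j)}^p.
\end{equation}

For the cubes with $\ell>r_j$ this is Leibniz's rule. If $\ell\le r_j$, take a ball
$\widehat B\supseteq Q^+\cup B_Q$ of radius $C\ell$. Since
$|\Omega\cap B_Q|\ge\eta\ell^n$, the Remez inequality \cite{BG} gives
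$\sup_{\widehat B}|R|\le C\fint_{\Omega\cap B_Q}|R|$ for $R\in\Pol_{k-1}$. Consequently
$\sup_{\widehat B}|P_Qf|\le C\fint_{\widehat B}|f|$. Let $P\in\Pol_{k-1}$ be an averaged
Taylor polynomial of $v$ on $\widehat B$. By Sobolev's integral representation \cite{Ma},
for a.e.\ $x\in\widehat B$ and $i\le k$,
\[
|\nabla^i(v-P)(x)|+\ell^{-i}\fint_{\widehat B}|v-P|
\le C\ell^{k-i}\mathcal M(\nabla^kv)(x).
\]
As $v-P_Qv=(v-P)-P_Q(v-P)$ and $\ell\le1$, we get
$|\nabla^ie_Q|\le C\mathcal M(\nabla^kv)\mathbf 1_{Q^+}$ for $i\le k$. The maximal theorem
now proves \eqref{eQ}.

Let $Z_Q$ be the closed subspace of those functions in $Z$ which are supported in $Q^+$.
Then $s(R):=\dist(\varphi_QR,Z_Q)$ is a seminorm on $\Pol_{k-1}$. Apply Auerbach's lemma
to the quotient by its kernel. This gives a basis $(R_i)$ of $\Pol_{k-1}$ with
$|c_i|s(R_i)\le s(\sum_mc_mR_m)$ for all scalars $c_m$. Choose $L_QR_i\in Z_Q$ with
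$\|\varphi_QR_i-L_QR_i\|\le2s(R_i)$, and extend $L_Q$ linearly. Then
\[
\|\varphi_QR-L_QR\|\le2(\dim\Pol_{k-1})\,s(R)\qquad\text{for all }R\in\Pol_{k-1}.
\]

If $v\in Y_j$, then $\varphi_Qv\in Z_Q$, because $Q^+$ misses $S_j$. Hence
$s(P_Qv)\le\|e_Q\|$. It follows that
\[
z_Q:=\varphi_Qv-L_QP_Qv\in Z_Q\qquad\text{and}\qquad\|z_Q\|\le C\|e_Q\|.
\]
By \eqref{eQ} and bounded overlap, $\Pi_jv:=\sum_Qz_Q$ converges in $Z$ and obeys the
required bound.

If $v\in Z$, then every $P_Qv$ is $0$, so $\Pi_jv=v\mathbf 1_{\R^n\setminus S_j}$. By
Lebesgue's density theorem, $|S_j\setminus\Omega|=0$. So $v=0$ a.e.\ on $S_j$, and
$\Pi_jv=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
For $v\in Y$ set
\[
\Pi v:=\sum_{j\ge0}\beta_j\,\Pi_j(\alpha_jv).
\]
By Lemmas~\ref{part} and~\ref{core}, $\Pi$ is a bounded linear map from $Y$ into $Z$. If
$v\in Z$, then $\alpha_jv\in Z$ for every $j$, so $\Pi v=\sum_j\beta_j\alpha_jv=v$. Thus
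$\Pi$ is the required projection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHT} S.~Bechtel, R.M.~Brown, R.~Haller and P.~Tolksdorf,
\emph{Extendability of functions with partially vanishing trace},
Ann. Inst. Fourier 76 (2026), 291--339; arXiv:1910.06009.

\bibitem{BMMM} K.~Brewster, D.~Mitrea, I.~Mitrea and M.~Mitrea,
\emph{Extending Sobolev functions with partially vanishing traces from locally
$(\varepsilon,\delta)$-domains and applications to mixed boundary problems},
J. Funct. Anal. 266 (2014), 4314--4421; arXiv:1208.4177.

\bibitem{BG} Yu.A.~Brudnyi and M.I.~Ganzburg,
\emph{On an extremal problem for polynomials in $n$ variables},
Math. USSR Izv. 7 (1973), 345--356.

\bibitem{FIL} C.~Fefferman, A.~Israel and G.K.~Luli,
\emph{Sobolev extension by linear operators},
J. Amer. Math. Soc. 27 (2014), 69--145.

\bibitem{GLV} V.M.~Gol'dshtein, T.G.~Latfullin and S.K.~Vodop'yanov,
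\emph{Criteria for extension of functions of the class $L^1_2$ from unbounded plane
domains}, Siberian Math. J. 20 (1979), 298--301.

\bibitem{HKT} P.~Haj\l asz, P.~Koskela and H.~Tuominen,
\emph{Sobolev embeddings, extensions and measure density condition},
J. Funct. Anal. 254 (2008), 1217--1234.

\bibitem{Jo} P.W.~Jones,
\emph{Quasiconformal mappings and extendability of functions in Sobolev spaces},
Acta Math. 147 (1981), 71--88.

\bibitem{Le} J.L.~Lewis,
\emph{Approximation of Sobolev functions in Jordan domains},
Ark. Mat. 25 (1987), 255--264.

\bibitem{Ma} V.~Maz'ya, \emph{Sobolev Spaces}, 2nd edition, Springer, 2011.

\bibitem{Po} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Ro} L.G.~Rogers,
\emph{Degree-independent Sobolev extension on locally uniform domains},
J. Funct. Anal. 235 (2006), 619--665.

\bibitem{Sh} P.~Shvartsman,
\emph{Local approximations and intrinsic characterization of spaces of smooth functions on
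regular subsets of $\R^n$}, Math. Nachr. 279 (2006), 1212--1241.

\bibitem{St} E.M.~Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\bibitem{Wa} A.~Wannebo, \emph{Hardy inequalities},
Proc. Amer. Math. Soc. 109 (1990), 85--95.

\bibitem{YYZ} D.~Yang, W.~Yuan and Y.~Zhao,
\emph{Planar Sobolev extension and trace}, arXiv:2612.16956.

\end{thebibliography}

\end{document}
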